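\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Ther}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\DB}{\mathsf{DB}}
\newcommand{\prob}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\Exp}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\pran}[1]{\left( #1 \right)}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title{The Locality of Searchable Encryption Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textsc{Abstract.} We determine the optimal locality of searchable symmetric encryption
in the standard model, where a search changes neither the server's table nor the client's state.
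For databases of size $N$, with linear space and constant read efficiency,
$\Theta(\log\log\log N)$ contiguous reads per search are necessary and sufficient. With linear
space and constant locality, read efficiency $r$ is attainable if and only if $r=\omega(\log N)$.
All three costs can be constant if and only if the lists are restricted to length $o(N/\log N)$.
The schemes combine multiple choices with blocking. The lower bounds assume nothing about how the
data are encoded or how the reads of different searches overlap.

\bigskip

\noindent \textsc{Categories and Subject Descriptors:} E.2 [\textbf{Data}]: Data Storage
Representations; E.3 [\textbf{Data}]: Data Encryption

\bigskip

\noindent \textsc{General Terms:} Algorithms, Security, Theory

\bigskip

\noindent \textsc{Additional Keywords and Phrases:} Searchable encryption, locality, read
efficiency, multiple-choice allocation, blocking, concentrators, exchangeability.

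\section{Introduction}

In searchable symmetric encryption \cite{CGKO,SWP}, a client owns a database that assigns to each
keyword $w$ a list $\DB(w)$ of document identifiers. The lists have total length $N$. They are
encrypted into a table kept by an untrusted server, and the client later retrieves them one keyword
at a time. The server may learn the length of a retrieved list, but it should learn nothing about
the other lists. This rules out storing the lists one after another, because the address of a list
would reveal the total length of its predecessors. Scattering the identifiers at random is secure,
but then each identifier costs a separate memory access.

Three parameters measure this conflict \cite{CT}. A scheme has \emph{space overhead} $s$ if its
table has at most $sN$ cells. It has \emph{locality} $d$ if the cells read by a search form at most
$d$ runs, where a \emph{run} is a set of consecutive cells. It has \emph{read efficiency} $r$ if a
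search for $w$ reads at most $r\max(1,|\DB(w)|)$ cells. Without security, all three can be
constant. The best secure tradeoff has been open since Cash and Tessaro \cite{CT} raised the
question; see \cite{ASS,MR}.

This paper finds the optimal value of each parameter when the other two are constant. The constructions
echo an idea that Dalal, Devroye and Malalla \cite{DDM} used for open addressing. They give
each key two linear probe sequences, cut the table into blocks, and let the choice between the
sequences balance the blocks. Their analysis of algorithm \textsc{DecideFirst} records only the
block in which a sequence starts. We apply multiple choices and blocking to whole lists, at all scales of
length at once, and our lower bound similarly records only the blocks in which runs start.

\subsection{History and Motivation}

\subsubsection*{Lower Bounds}

Cash and Tessaro \cite{CT} proved that $s$, $d$ and $r$ cannot all be constant, provided that the
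reads of different searches overlap only a little. The result is often quoted without this
hypothesis, but the later schemes based on balanced allocation do not satisfy it. Asharov, Naor,
Segev and Shahaf \cite{ANSS} proved a lower bound for another class, in which the lists choose
their possible locations independently. Asharov, Segev and Shahaf \cite{ASS} showed that
``pad-and-split'' schemes with constant read efficiency need $s=\Omega(\log N/\log d)$. Each of
these bounds is confined to its class of schemes.

\subsubsection*{Constructions}

For constant $r$, the scheme of \cite{CT} has $s,d=O(\log N)$. The locality was made constant in
\cite{ANSS}. Demertzis and Papamanthou \cite{DP} obtained $s=O(\log N/\log d)$, which in linear
space means locality $N^{\epsilon}$.

For constant $s$ and $d$, a one-choice allocation gives $r=O(\log N\log\log N)$ \cite{ANSS}. The
two-choice paradigm of Azar et al.\ \cite{ABKU} lowers this to $\widetilde O(\log\log N)$ if no
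list is longer than $N^{1-1/\log\log N}$ \cite{ANSS}. If no list is longer than
$N^{1-1/\log\log\log N}$, then $r=\widetilde O(\log\log\log N)$ is possible \cite{ASS}.

\subsubsection*{Other Models}

Demertzis, Papadopoulos and Papamanthou \cite{DPP} reached $r=O(\log^{2/3+\epsilon}N)$ with
constant $s$ and $d$ for all databases. Minaud and Reichle \cite{MR} improved this to
$O(\log^{\epsilon}N)$. Both schemes use oblivious RAM, so their searches rewrite the table.
Bossuat et al.\ \cite{BBFMR} count memory pages instead of runs. They obtain constant overheads
with the help of a stash held by the client.

\subsection{Our Contribution}

We work in the model of \cite{ANSS,ASS,CT}, where searches change nothing. Table \ref{summary}
summarizes the results, which are stated precisely in Corollary \ref{mainCor}.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{|c|c||c|c|} \hline
Held constant & Remaining quantity & Earlier schemes & Optimum \\ \hline\hline
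$s,\ r$ & locality & $N^{\epsilon}$ \cite{DP} & $\Theta(\log\log\log N)$ \\
$d,\ r$ & space overhead & $O(\log N)$ \cite{ANSS} & $(\log\log N)^{\Theta(1/d)}$ \\
$s,\ d$ & read efficiency & $\widetilde O(\log N)$ \cite{ANSS} & any $\omega(\log N)$ \\
$s,\ d,\ r$ & longest list allowed & & any $o(N/\log N)$ \\ \hline
\end{tabular}
\caption{Each entry of the last column is both attained and best possible. The quantities held
constant are sufficiently large constants.}\label{summary}
\end{table}

All four lower bounds come from one inequality, valid for every scheme in the model. To prove it,
we color each list by the blocks in which its runs start. Security forces the colorings of
different databases to have the same marginals. We deduce that, with non-negligible probability,
some database has more data of one color than the corresponding blocks can hold. In particular, the
Cash--Tessaro impossibility holds without any hypothesis on overlaps. It also follows that the
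sublogarithmic read efficiency of \cite{DPP,MR} cannot be obtained by searches that change nothing.

The constructions need only one-way functions. They escape the restricted lower bounds because
lists of different lengths share the same runs, and because the locations of different lists are
dependent in a way that does not involve the database.

Several ingredients are borrowed. Splitting a list between two locations by a matching is used in
\cite{BBFMR}, and offline two-choice allocation in \cite{DPP}. Sending the overflow of a table to a
smaller structure is the idea behind stashes and backyards \cite{ANS,KMW}. Its closest form is in
\cite{MR}, where the overflow is sorted by list length. Our concentrator places a small graph, found
by exhaustive search, at each vertex of an expander, as in \cite{AC,CRT,Golowich}. Treating the
small sets of a random graph separately, so that the remaining error is negligible, is in the spirit
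of \cite{AK}. The lower bound uses finite exchangeability in the manner of \cite{DF}.

\subsubsection*{Paper Scope}

Section \ref{modelSec} gives the model and the results that we quote. The lower bound is proved in
Section \ref{lowerSec}. Section \ref{blockSec} presents two allocation algorithms and derives the
tradeoffs. Three lemmas are proved in the appendix.

Logarithms are binary. A \emph{word} has $\lambda$ bits, where $\lambda$ is the security parameter.
Keywords, identifiers and table cells are words. We assume that
$\lambda\le N=N(\lambda)\le\lambda^{O(1)}$, so a quantity is \emph{negligible} if it is
$N^{-\omega(1)}$. The parameters $s,d,r$ are positive integers that may depend on $N$. In the
constructions, all parameters are computable in polynomial time. Inequalities are asserted for
sufficiently large $N$.

\section{The Model and the Tools}\label{modelSec}

A database maps each keyword $w$ to a set $\DB(w)$ of identifiers, called its list, with
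$\sum_w|\DB(w)|=N$.

\begin{Def}\label{schemeDef}
A \emph{scheme} consists of the following randomized polynomial-time procedures.
\begin{enumerate}
\item The client draws a secret key, independently of the database.
\item The setup takes the key and the database. It produces a table for the server and a private
state of at most $N/128$ words for the client.
\item A search is a protocol, with fresh random coins, between the client, who holds the key, the
state and a keyword $w$, and the server, who holds the table. It changes neither the table nor the
state.
\end{enumerate}
The search must give $\DB(w)$ to the client except with negligible probability, uniformly over
databases and keywords.
\end{Def}

The server's \emph{view} consists of the table, the messages and the server's coins. Security is
defined by simulation \cite{CGKO}. A polynomial-size adversary selects a database and a sequence of
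queries. It must have negligible advantage in distinguishing the real view from one produced by a
polynomial-time simulator that receives only a specified leakage.

\begin{Def}
A scheme is \emph{strongly secure} if this holds for adaptively chosen queries when the leakage
consists of $N$, the lengths of the queried lists, and the pattern of repeated queries. It is
\emph{weakly secure} if this holds for queries chosen in advance when the leakage also includes the
queried lists themselves, the number of nonempty lists, the number of distinct identifiers, and the
length of the longest list.
\end{Def}

The lower bound assumes only weak security. Our schemes are strongly secure, take one round, and
need no private state besides the key. As in \cite{ANSS,ASS}, the client decrypts the returned cells
and discards those that belong to other lists.

We rely on three classical results.

\begin{Ther}[Hoeffding \cite{Hoeffding}]\label{hoeffding}
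Draw $p$ elements uniformly without replacement from a population of which a fraction $f$ is marked.
Let $Y$ count the marked elements drawn. Then $\prob{Y\ge(f+\delta)p}\le e^{-2\delta^2p}$ for
$\delta>0$, and $\Exp{2^Y}\le(1+f)^p\le e^{fp}$.
\end{Ther}

In a bipartite graph of inputs and outputs, a set of inputs is \emph{matchable} if its members can
be assigned distinct neighbors. Write $\Gamma(S)$ for the set of neighbors of $S$.

\begin{Ther}[Hall, Ore, Edmonds and Fulkerson; see \cite{LP}]\label{hall}
A maximum matching leaves out exactly $\max_S(|S|-|\Gamma(S)|)$ inputs, where $S$ ranges over all
sets of inputs. The matchable sets form a matroid. Hence, if the inputs are scanned in any order and
each is accepted whenever the accepted set stays matchable, then a largest matchable subset of every
prefix is accepted.
\end{Ther}

\begin{Ther}[Margulis, Gabber and Galil; see {\cite[Section 8]{HLW}}]\label{margulis}
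For every perfect square $v$, one can construct in time polynomial in $v$ an $8$-regular multigraph
on $v$ vertices whose adjacency eigenvalues, other than the largest, are at most $5\sqrt2$ in
absolute value.
\end{Ther}

We also use two standard facts. One-way functions yield pseudorandom functions \cite{GGM,HILL}; here
both are taken to be secure against polynomial-size adversaries. A static dictionary on $N$ words
can be built in expected polynomial time, with $O(N)$ words of space and $O(1)$ probes per lookup in
the worst case \cite{FKS}.

\section{Long Lists are Bad News}\label{lowerSec}

Suppose that lists chose their locations independently. Then $O(\log N)$ long lists would all choose
the same small part of the table with probability $N^{-O(1)}$, and this is not negligible. A scheme
can prevent such an accident among lists of one length by sampling without replacement. We show that
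no scheme can prevent it for many lengths at once.

\subsection{A Bound for All Schemes}

\begin{Ther}\label{lowerTher}
Consider a weakly secure scheme for the databases of size $N$ whose lists have length at most
$N^*\le N$. Let it have space overhead $s$, locality $d$ and read efficiency $r$. Put
\[ q:=(1400\,s)^d \qquad\text{and}\qquad \rho:=\max\pran{r,\ceil{N/N^*}}\,. \]
Then $\rho\,q^{9q}=\omega(\log N)$.
\end{Ther}

The proof rests on a lemma about random colorings. Let $q\ge2$, let $k_0$ be a positive multiple of
$4q$, and set
\[ k_i:=k_0(32q^3)^i \quad(1\le i\le2q)\,,\qquad K:=k_{2q}\,. \]
A \emph{shape} is a vector $\mm=(m_1,\ldots,m_{2q})$ of nonnegative integers whose \emph{weight}
$\sum_i m_i/k_i$ is at most $3$. Its \emph{items} are the pairs $(i,j)$ with $1\le j\le m_i$, and
$i$ is the \emph{level} of the item. A \emph{counting event} for $\mm$ is specified by a color $c$
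and numbers $y_i$. It says that, for every $i$, at least $y_i$ of the items $(i,1),\ldots,(i,m_i)$
have color $c$.

\begin{Lem}\label{colorLem}
For each shape $\mm$, let $P_{\mm}$ be a distribution on the colorings of its items with $q$ colors.
Suppose that
\begin{enumerate}
\item[(a)] each $P_{\mm}$ is invariant under permutations of the items within a level, and
\item[(b)] $|P_{\mm}(E)-P_{\mm'}(E)|\le4^{-K-1}$ whenever $\mm\le\mm'$ componentwise and $E$ is a
counting event for $\mm$.
\end{enumerate}
Then there are a shape $\mathbf t$ of weight one and a color $c$ such that, under $P_{\mathbf t}$,
all items have color $c$ with probability at least $4^{-K}$.
\end{Lem}

\begin{proof}
We first use a small sample from every level to select the color. Let $p_i:=k_i/(2q)$, so that the
shape $\mathbf p$ has weight one. In a coloring of $\mathbf p$, let $f_i(c)$ be the fraction of
level $i$ that has color $c$. There are $2q$ levels and $q$ colors, so some $c$ has
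$\sum_i f_i(c)\ge2$. For this color,
\[ \sum_i\max\pran{0,\floor{4qf_i(c)}-1}\ \ge\ \sum_i\pran{4qf_i(c)-2}\ \ge\ 4q\,. \]
Hence there are nonnegative integers $a_i$ with sum $4q$ such that
\begin{equation}\label{sample}
 f_i(c)\ge\frac{a_i+1}{4q}\qquad\text{whenever }a_i>0\,.
\end{equation}
There are at most $q2^{6q}\le4^{k_0}$ possible pairs $(c,(a_i))$. Fix one for which (\ref{sample})
has $P_{\mathbf p}$-probability at least $4^{-k_0}$. Put $t_i:=a_ik_i/(4q)$. The shape $\mathbf t$
has weight one.

We now pass from $\mathbf p$ to $\mathbf t$, one level at a time. For $0\le j\le2q$, let
\[ \mm^j:=(t_1,\ldots,t_j,p_{j+1},\ldots,p_{2q})\,. \]
Let $E_j$ be the counting event for $\mm^j$ that all its items of level at most $j$ have color $c$,
and that (\ref{sample}) holds for the levels $i>j$. We prove by induction that
$P_{\mm^j}(E_j)\ge4^{-k_j}$. This holds for $j=0$, and the case $j=2q$ is the lemma.

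Let $j\ge1$, and obtain $\mm^+$ from $\mm^{j-1}$ by raising its $j$-th coordinate to $k_j$. This
vector has weight at most $3$, and it dominates both $\mm^{j-1}$ and $\mm^j$. By (b) and the
induction hypothesis,
\[ P_{\mm^+}(E_{j-1})\ge\tfrac34\,4^{-k_{j-1}}\,. \]
Let $G$ be the event that the requirements of $E_{j-1}$ hold on all levels other than $j$, and that
at least $t_j$ of the $k_j$ items of level $j$ have color $c$. Condition on the colors of the other
levels and on the number of items of color $c$ in level $j$. By (a), these items then form a
uniformly random subset of the level, of the given size. We use this fact twice.

First, we bound the probability of $E_{j-1}\setminus G$. This event is empty if $a_j=0$. Otherwise,
it implies that the frequency of $c$ among the first $p_j$ items of level $j$ exceeds its frequency
in the whole level by at least $1/(4q)$. Theorem \ref{hoeffding} gives
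\[ P_{\mm^+}(E_{j-1}\setminus G)\le\exp\pran{-\frac{2p_j}{16q^2}}=e^{-2k_{j-1}}
   \le\tfrac14\,4^{-k_{j-1}}\,. \]
Thus $P_{\mm^+}(G)\ge\frac12\,4^{-k_{j-1}}$.

Second, given $G$, the first $t_j$ items of level $j$ all have color $c$ with probability at least
$2^{-k_j}$. Indeed, there are at most $2^{k_j}$ equally likely subsets, and at least one of them
contains these items. In that case $E_j$ holds. Using (b) again, and $k_j\ge2k_{j-1}+2$, we get
\[ P_{\mm^j}(E_j)\ \ge\ 2^{-k_j-2k_{j-1}-1}-4^{-K-1}\ \ge\ 4^{-k_j}\,. \qedhere \]
\end{proof}

\paragraph{Proof of Theorem \ref{lowerTher}.}
Suppose that $\rho\,q^{9q}=O(\log N)$ along an infinite sequence of values of $\lambda$, and
restrict attention to that sequence. Take $k_0:=4q\rho$. Then
\[ K=4q\rho\,(32q^3)^{2q}\le\rho\,q^{9q}=O(\log N)\,, \]
so $4^{-K}=N^{-O(1)}$. Also, $s$ and $d$ are $O(\log N)$.

\emph{The databases.} For $0\le i\le2q$, put $\nu_i:=\floor{N/(8k_i)}\ge N/(16k_i)$. For each shape
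$\mm$, define a random database $\DB_{\mm}$ as follows. Every item of level $i$ gets a list of
length $\nu_i$. These are at most $3K$ lists, of total length at most $3N/8$. Add one list of length
$\nu_0$. Then add enough lists to make $\floor{\sqrt N}$ in all, and divide the remaining length
among them as evenly as possible. These last lists have lengths between $1$ and $2\sqrt N$, so the
longest list has length $\nu_0\le N^*$. The keywords are distinct uniformly random words.
Independently, the $N$ identifiers are distinct uniformly random words.

\emph{The colors.} Cut the table into blocks of size $\beta:=\floor{N/(256d)}\ge N/(512d)$. The
first $512sd$ blocks cover it. Run the setup on $\DB_{\mm}$, and search once for each item. The
\emph{color} of an item is the lexicographically first set of $d$ of these blocks that contains the
first cell of every maximal run read by its search. The number of colors is at most
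\[ \binom{512sd}{d}\le(512es)^d\le q\,. \]
A search for an item reads at most $r\nu_1\le N/(32q)\le\beta$ cells, since $q\ge16d$. Therefore, a
search of color $c$ stays inside the set $Z_c$ formed by the blocks of $c$ and their right
neighbors. We have
\begin{equation}\label{region}
 |Z_c|\le2d\beta\le N/128\,.
\end{equation}
Let $P_{\mm}$ be the distribution of this coloring.

\emph{The hypotheses of Lemma \ref{colorLem}.} Items of the same level have exchangeable keywords
and lists, and the setup does not see their numbering. Given the key, the state and the table, the
searches are independent. This proves (a).

For (b), let $\mm\le\mm'$, and let $E$ be a counting event for $\mm$. Consider two adversaries, one
submitting $\DB_{\mm}$ and the other $\DB_{\mm'}$. Both query only the items of $\mm$, in the same
order. Both compute the colors by running the server's algorithm on the view, and accept if $E$
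holds. Since searches change nothing, they accept a real view with probabilities $P_{\mm}(E)$ and
$P_{\mm'}(E)$, respectively.

The two leakages have the same distribution. In both cases there are $\floor{\sqrt N}$ lists and $N$
identifiers, the longest list has length $\nu_0$, and the queried lists are random disjoint sets of
the same sizes. So the adversaries accept a simulated view with the same probability. If (b) failed
for infinitely many $\lambda$, we could hardwire the offending $(\mm,\mm',E)$ and the better of the
two adversaries for each such $\lambda$. This would give a polynomial-size adversary with advantage
$\Omega(4^{-K})$, which is not negligible. Hence (b) holds for all large $\lambda$ in the sequence.

\emph{The contradiction.} Let $\mathbf t$ and $c$ be given by the lemma. For $\DB_{\mathbf t}$, let
$A$ be the event that every item has color $c$ and is retrieved correctly. Then
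$\prob{A}\ge4^{-K}/2$, because each of the $O(\log N)$ searches errs with negligible probability.

Fix the key, the keywords and the coins of the searches. All of these are independent of the
identifiers. On $A$, the lists of the items are determined by the client's state, the length of the
table and the contents of $Z_c$, because the searches can be replayed from this information. By
(\ref{region}), the tuple of these lists then belongs to a fixed set of at most
$N^{O(1)}2^{\lambda N/64}$ tuples. But the lists have total length $M=\sum_it_i\nu_i\ge N/16$, and
any one tuple has probability at most
\[ \pran{\frac{N}{2^\lambda-N}}^{M}\le2^{-\lambda M/2}\le2^{-\lambda N/32}\,. \]
Thus $\prob{A}\le N^{O(1)}2^{-\lambda N/64}$. This is negligible, a contradiction.
\hfill$\square$

\subsection{What Cannot be Achieved}

\begin{Cor}\label{lowerCor}
Every weakly secure scheme has the following properties.
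\begin{enumerate}
\item If $s$, $d$ and $r$ are bounded, then $N^*=o(N/\log N)$.
\item If $N^*=N$, and $s$ and $d$ are bounded, then $r=\omega(\log N)$.
\item If $N^*=N$, and $r\le\log^{1-\epsilon}N$ for a constant $\epsilon>0$, then
\[ d\,\log(1400\,s)\ \ge\ (1-o(1))\log\log\log N\,. \]
\end{enumerate}
\end{Cor}

\begin{proof}
In the first two cases $q$ is bounded, so $\rho=\omega(\log N)$. In the third case
$9q\log q\ge\epsilon\log\log N$, so $\log q\ge(1-o(1))\log\log\log N$.
\end{proof}

\section{Storing Lists with Blocking}\label{blockSec}

We first separate the allocation problem from the cryptography. Let $n$ be the power of two with
$2N\le n<4N$. For $0\le t\le\log n$, cut $\{0,\ldots,n-1\}$ into $2^t$ equal intervals, called the
intervals of \emph{depth} $t$. In this section, ``interval'' always means one of these.

Every list is padded to a power of two and receives a random interval of that length, called its
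\emph{home}. Lists of the same padded length receive distinct homes. Formally, a \emph{profile} is a
sequence of nonnegative integers $m_t$ with $\sum_tm_t2^{-t}\le1$. The homes of depth $t$ form a
uniformly random set of $m_t$ intervals, independently for each $t$. Homes of different depths may
overlap, so a home is only a name for the cells that the list is allowed to use.

\begin{Def}
A \emph{layout} for a set of depths assigns to every interval $I$ of those depths a set $R(I)$ of
table cells. It is sampled in time polynomial in $n$, independently of the profile and the homes. It
\emph{succeeds} if the homes $I$ of those depths can be given pairwise disjoint sets
$Q(I)\subseteq R(I)$ with $|Q(I)|=|I|$. It is \emph{reliable} if its probability of failure is
negligible, uniformly over all profiles.
\end{Def}

Reliable layouts for two complementary sets of depths can be combined by placing their tables side
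by side. The next lemma is a variant of the transformation in \cite{ANSS}. Its proof is in the
appendix.

\begin{Lem}\label{compileLem}
Assume that one-way functions exist. Suppose that a reliable layout for all depths uses at most $sn$
cells, and that each $R(I)$ consists of at most $d$ runs and has at most $r|I|$ cells. Suppose also
that the sets $R(I)$ have $O(n)$ runs in total. Then there is a strongly secure scheme with space
overhead $O(s)$, locality $d+O(1)$ and read efficiency $O(r)$. If the layout covers only the depths
$t\ge\log k$, for a power of two $k$, the same holds for databases whose lists have length at most
$n/k$.
\end{Lem}

\subsection{Two-way Row Probing: algorithm \textsc{ShortFirst}}

The first layout handles all lists of length $o(N/\log N)$. Each list gets two runs in a common
\emph{front table}, where shorter lists have priority. What does not fit goes to a small
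\emph{back table}. The runs are aligned so that the placement problem splits into one matching
problem for each column.

\begin{Ther}\label{shortTher}
Let $k\le n$ be a power of two with $k=\omega(\log n)$. There is a reliable layout for the depths
$t\ge\log k$ that uses $O(n)$ cells, and in which each $R(I)$ is a union of $O(1)$ runs of length
$|I|$. The implied constants are absolute.
\end{Ther}

We need two lemmas, whose proofs are also in the appendix. The first is a form of the stash bound
for cuckoo hashing \cite{KMW,PR}.

\begin{Lem}\label{excessLem}
Let each of at most $2k$ balls choose two of $32k$ bins, independently and uniformly. Let $X$ be the
number of balls left out by a maximum matching of balls to chosen bins. Then $\Exp{2^X}\le2$.
\end{Lem}

The second supplies the back tables. In its proof, each input chooses between two blocks so that no
block is crowded, and is then placed locally within its block. This is a deterministic, offline
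counterpart of algorithm \textsc{LocallyLinear} of \cite{DDM}.

\begin{Lem}\label{concLem}
There are integer constants $L_0\ge8$ and $\Delta$ with the following property. For all integers
$L\ge L_0$ and $M\ge L^4$, one can construct, in time polynomial in $M$ and $2^L$, a bipartite graph
with $M$ inputs of degree at most $\Delta$ and at most $M/L^2$ outputs, in which every set of at
most $M/L^4$ inputs is matchable.
\end{Lem}

We describe the layout for the depths
\begin{equation}\label{range}
 \log k\ \le\ t\ \le\ \min\pran{\log n,\ \log k+k^{1/4}}\,.
\end{equation}
Two such layouts will cover all the required depths. An \emph{entry} of an interval $I$ is a pair
$(I,z)$ with $z\in I$. Its depth is that of $I$.

\subsubsection*{The Front Table}

Let $B:=n/k$. The front table has $32k$ rows of $B$ cells, stored row after row. Each interval $I$
chooses two rows, independently and uniformly. The entry $(I,z)$ may use the cell in column
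$z\bmod B$ of either row. Since $|I|$ divides $B$, the cells available to $I$ form two runs of
length $|I|$, possibly equal.

\subsubsection*{The Back Tables}

Group the depths into windows of doubling width. For $j\ge0$, put
\[ L_j:=2^jL_0\,,\qquad t_j:=\log k+L_j-L_0\,,\qquad k_j:=2^{t_j}\,,\qquad B_j:=n/k_j\,. \]
Window $j$ consists of the $L_j$ depths $t_j\le t<t_{j+1}$. We keep only the windows for which $t_j$
lies in the range (\ref{range}). They satisfy $L_j\le\min(\log n,k^{1/4})+L_0$. Since $2^L/L^3$ is
increasing for $L\ge8$, we have
\begin{equation}\label{windows}
 L_j^3\le\frac k2\qquad\text{and}\qquad
 \frac{k_j}{L_j^3}=\frac{k\,2^{L_j-L_0}}{L_j^3}\ge\frac{k}{L_0^3}\,.
\end{equation}

Apply Lemma \ref{concLem} with $L=L_j$ and $M=L_jk_j\ge L_j^4$, and call the resulting graph $G_j$.
It is built in time polynomial in $n$. It has at most $k_j/L_j$ outputs, and every set of at most
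$k_j/L_j^3$ inputs is matchable. Name its inputs by the pairs $(t,y)$, where $t$ is in window $j$
and $0\le y<k_j$.

Back table $j$ has one row of $B_j$ cells for each output of $G_j$. An entry $(I,z)$ whose depth $t$
is in window $j$ has the input $(t,\floor{z/B_j})$. It may use the cell in column $z\bmod B_j$ of
any row adjacent to that input. Since $|I|$ divides $B_j$, all entries of $I$ have the same input.

Finally, let $R(I)$ be the set of cells that the entries of $I$ may use. It is a union of at most
$2+\Delta$ runs of length $|I|$. The tables have at most $32n+\sum_jn/L_j\le33n$ cells altogether.

\paragraph{Proof of Theorem \ref{shortTher}.}
We first show that this layout is reliable for the depths (\ref{range}). Fix a profile, and consider
only the entries of homes of these depths.

At depth $t$, exactly $k$ of the $2^t$ intervals have an entry in a given front column, and each of
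them has just one. The number $Y$ of entries in that column is therefore a sum of independent
hypergeometric variables, with total mean at most $k\sum_tm_t2^{-t}\le k$. By Theorem
\ref{hoeffding},
\[ \prob{Y>2k}\le4^{-k}\,\Exp{2^Y}\le(e/4)^k\,. \]
So, except with probability $n(e/4)^k$, every front column has at most $2k$ entries. Fix homes with
this property. The choices of rows are still independent and uniform.

In each front column, scan the entries by decreasing depth, that is, shortest lists first. Accept an
entry if the accepted entries can still be matched to distinct cells. By Theorem \ref{hall}, for
every $t$, the number of rejected entries of depth at least $t$ equals the number left out by a
maximum matching of the entries of depth at least $t$ alone. In particular, it depends only on the
rows chosen by the homes of those entries.

Now fix a window $j$ and a column $o$ of its back table. The entries $(I,z)$ with
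$z\equiv o\pmod{B_j}$ lie in the front columns
\[ o+iB_j\,,\qquad 0\le i<B/B_j=k_j/k\,. \]
Let $X_i$ count the rejected entries of depth at least $t_j$ in the $i$-th of these columns. A home
of depth at least $t_j$ has length at most $B_j$, so it has an entry in at most one of them. Hence
the $X_i$ are independent. Lemma \ref{excessLem}, Markov's inequality and (\ref{windows}) give
\[ \prob{\sum_iX_i>\frac{k_j}{L_j^3}}\ \le\ 2^{\,k_j/k-k_j/L_j^3}\ \le\ 2^{-k_j/(2L_j^3)}
   \ \le\ 2^{-k/(2L_0^3)}\,. \]
There are at most $\sum_jB_j\le n$ pairs $(j,o)$, and $k=\omega(\log n)$. Thus, except with
negligible probability, no column of any back table $j$ receives more than $k_j/L_j^3$ rejected
entries.

The entries in one such column have distinct inputs. Indeed, the input and the column determine $t$
and $z$, and homes of the same depth are disjoint. A matching in $G_j$ therefore places them in
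distinct rows. Every entry now has its own cell, so the layout succeeds.

It remains to remove the upper limit in (\ref{range}). Let $k'$ be the least power of two that is at
least $\max(k,\log^4n)$. Since $\log k'-\log k\le4\log\log n+1\le k^{1/4}$, the layout with
parameter $k$ covers the depths $\log k\le t<\log k'$. Since $(k')^{1/4}\ge\log n$, a second layout
with parameter $k'$ covers the rest. \hfill$\square$

\begin{Rem}
The constants in Lemma \ref{concLem} are very large, because we insist on an efficient construction.
If the graphs may be supplied as advice depending only on $N$, one can take $L_0=8$ and $\Delta=4$,
so that each $R(I)$ has at most six runs. In that case $L$ and $M$ are powers of two. Giving each
input four random neighbors among $M/L^2$ outputs fails with probability at most
\[ \sum_{1\le a\le M/L^4}\binom Ma\binom{M/L^2}{a}\pran{\frac{aL^2}{M}}^{4a}
   \le\sum_{a\ge1}\pran{\frac{e^2}{L^2}}^a<1\,. \]
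\end{Rem}

\subsection{Multi-way Block Probing: algorithm \textsc{TestFirst}}

Only about $\log\log n$ depths remain. Put
\[ h:=\ceil{\sqrt{\log\log\log n}\,}\,,\qquad \ell:=\ceil{\log\log n}+h\,. \]
Since $2^\ell=\omega(\log n)$, Theorem \ref{shortTher} covers the depths $t\ge\ell$. For the smaller
depths, we build a layout that works for every possible set of homes.

\begin{Ther}\label{longTher}
Let $d$ be a power of two with $4\le d\le\log n$, and let $\gamma$ be the least power of two with
$\gamma\ge8(4\ell)^{8/d}$. There is a reliable layout for the depths $t<\ell$ that uses $\gamma n$
cells, and in which each $R(I)$ consists of at most $d$ runs and has at most $2|I|$ cells.
\end{Ther}

For each $t<\ell$, cut the table into blocks of size $\beta_t:=2n/(d2^t)$. These sizes are powers of
two, so the partitions are nested. Each interval $I$ of depth $t$ chooses $d$ blocks of size
$\beta_t$, independently and uniformly, and $R(I)$ is their union. The algorithm tests these choices
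before adopting them.

\subsubsection*{The Test}

A \emph{family} is a nonempty set $S$ of intervals of depth less than $\ell$ whose \emph{mass}
$\mu(S):=\sum_tm_t2^{-t}$ is at most one. Here $m_t$ is the number of its members of depth $t$. Let
\[ H(S):=\sum_{t:\,m_t>0}m_t\log\frac{16\,\ell\,2^t}{m_t}\,. \]
List the choices made by the members of $S$ by increasing depth, in a fixed order within each depth.
A choice is \emph{wasted} if its block lies inside an earlier block of this list. A choice that is
not wasted is disjoint from all earlier ones, because the partitions are nested. Let $W_t(S)$ be the
number of wasted choices at depth $t$. The family $S$ is \emph{bad} if, for its largest depth $t$,
\begin{equation}\label{bad}
 W_t(S)\,\log\frac{\gamma}{2\mu(S)}\ \ge\ d\,m_t+H(S)\,.
\end{equation}

Let $u:=\ceil{(\log n)/h}$. The choices \emph{pass} if no family of at most $u$ members is bad.
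Algorithm \textsc{TestFirst} draws up to $n$ independent sets of choices. It adopts the first that
passes, or the last one if none does. There are fewer than $2^\ell\le2^{h+1}\log n$ intervals, so
the number of families tested is at most
\[ \pran{e2^\ell/u}^u\le\pran{eh2^{h+1}}^u=n^{O(1)}\,. \]
The algorithm therefore runs in polynomial time.

\paragraph{Proof of Theorem \ref{longTher}.}
We first show that the adopted choices have no bad family of any size, except with negligible
probability. Consider one draw and a family $S$ with largest depth $t$. The blocks chosen by $S$
cover at most $2\mu(S)n$ cells. So, given the earlier choices, each choice is wasted with
probability at most $2\mu(S)/\gamma$. There are $2^{dm_t}$ subsets of the choices at depth $t$, and
a union bound over them gives
\[ \prob{S\text{ is bad}}\le2^{dm_t}\,2^{-dm_t-H(S)}=2^{-H(S)}\,. \]
Summing over the families with given counts $(m_t)$, of total $m$, yields at most
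\[ \prod_{t:\,m_t>0}\binom{2^t}{m_t}\pran{\frac{m_t}{16\,\ell\,2^t}}^{m_t}
   \le\pran{\frac{e}{16\,\ell}}^m\,. \]
The number of count vectors of total $m$ is at most $\min(\ell^m,2^{m+\ell})$. By the first bound, a
draw fails the test with probability at most $\sum_{m\ge1}(e/16)^m<1/4$. By the second, it has a bad
family of more than $u$ members with probability at most
\[ \sum_{m>u}2^{m+\ell}\pran{\frac{e}{16\,\ell}}^m\le2^\ell\ell^{-u}\le2^\ell\,n^{-(\log\ell)/h}\,. \]
So the adopted choices have a bad family with probability at most $4^{-n}+n2^\ell\ell^{-u}$. This is
negligible, because $(\log\ell)/h\to\infty$.

Assume now that no family is bad. Let $S$ be a family of mass $\mu$. Put $\mu_t:=m_t2^{-t}$ and
$\Lambda:=\log(\gamma/(2\mu))$. Fix $t$ with $m_t>0$. The members of $S$ of depth at most $t$ form a
family of mass at most $\mu$, with the same value of $W_t$. That family violates (\ref{bad}), so
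\[ \Lambda\,W_t(S)\le d\,m_t+\sum_{i\le t}m_i\log\frac{16\,\ell}{\mu_i}\,, \]
where terms with $m_i=0$ are omitted. Multiply by $2^{-t}$ and sum over $t$. By concavity,
$\sum_i\mu_i\log(1/\mu_i)\le\mu\log(\ell/\mu)$, and hence
\[ \Lambda\sum_t2^{-t}W_t(S)\ \le\ d\mu+2\sum_i\mu_i\log\frac{16\,\ell}{\mu_i}
   \ \le\ \mu\pran{d+2\log\frac{16\,\ell^2}{\mu}}\,. \]
The choice of $\gamma$ and the assumption $d\ge4$ give
\[ \frac d2\,\Lambda\ \ge\ d+4\log(4\ell)+2\log\frac1\mu\ =\ d+2\log\frac{16\,\ell^2}{\mu}\,. \]
Therefore $\sum_t2^{-t}W_t(S)\le d\mu/2$. Counting the choices that are not wasted, we obtain
\[ \Bigl|\bigcup_{I\in S}R(I)\Bigr|=\sum_t\pran{dm_t-W_t(S)}\beta_t\ \ge\ 2\mu n-\mu n
   =\sum_{I\in S}|I|\,. \]
Every nonempty set of homes of depth less than $\ell$ is a family. So Hall's condition holds in the
graph that joins each entry of a home $I$ to all cells of $R(I)$, and the layout succeeds.
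\hfill$\square$

\subsection*{Tradeoffs}

The two layouts together give the following schemes.

\begin{Ther}\label{upperTher}
Assume that one-way functions exist. For every integer $d$ with $1\le d\le\log\log\log N$, there is
a strongly secure scheme for all databases of size $N$ with read efficiency $O(1)$, locality $O(d)$
and space overhead $O((\log\log N)^{1/d})$. The implied constants are absolute.
\end{Ther}

\begin{proof}
Use Theorem \ref{shortTher} with $k=2^\ell$, and Theorem \ref{longTher} with the least power of two
that is at least $8d$. Then $\gamma\le16(4\ell)^{1/d}=O((\log\log N)^{1/d})$. The total number of
runs is $O(n+d2^\ell)=O(n)$, so Lemma \ref{compileLem} applies.
\end{proof}

\begin{Cor}\label{mainCor}
Assume that one-way functions exist. The following statements hold for weak security and for strong
security alike.
\begin{enumerate}
\item With $s,r=O(1)$, the optimal locality is $\Theta(\log\log\log N)$. The lower bound persists
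for $r\le\log^{1-\epsilon}N$, for any constant $\epsilon>0$.
\item If $r$ and $d$ are sufficiently large constants, the optimal space overhead is
$(\log\log N)^{\Theta(1/d)}$.
\item With $s,d=O(1)$, read efficiency $r$ is attainable if and only if $r=\omega(\log N)$.
\item For databases whose lists have length at most $N^*$, a scheme with $s,d,r=O(1)$ exists if and
only if $N^*=o(N/\log N)$.
\end{enumerate}
\end{Cor}

\begin{proof}
All the lower bounds follow from Corollary \ref{lowerCor}. The upper bounds in the first two
statements are cases of Theorem \ref{upperTher}. For the fourth, apply Theorem \ref{shortTher} and
Lemma \ref{compileLem} with the largest power of two $k\le n/N^*$.

For the third, choose a power of two $k\le n$ with $k=\omega(\log n)$ and $k=o(r)$. Use Theorem
\ref{shortTher} for the depths $t\ge\log k$. For all smaller depths, let $R(I)$ be one common run of
$n$ additional cells. This layout always succeeds, and $|R(I)|\le k|I|$. Lemma \ref{compileLem}
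gives read efficiency $O(k)\le r$.
\end{proof}

\begin{Rem}
The upper bound in the third statement is only slightly better than the one-choice bound of
\cite{ANSS}; the new content there is the lower bound. Our lower bounds use the assumption that
searches change nothing. We do not determine the best tradeoff for schemes that rewrite the table or
update the client's state.
\end{Rem}

\section*{Appendix}

It remains to prove the three lemmas of Section \ref{blockSec}.

\begin{proof}[Proof of Lemma \ref{compileLem}]
The key consists of two independent pseudorandom functions $F$ and $F'$ on words, with outputs of
three and two words respectively.

The setup samples the layout. It rounds the length of each nonempty list up to a power of two, and
gives the list a uniformly random unused home $I_w$ of that length. The rounded lengths sum to at
most $2N\le n$, so they define a profile. The sets $Q(I_w)$ are found by bipartite matching, and the
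identifiers of $\DB(w)$ are placed in distinct cells of $Q(I_w)$. If the layout fails, all cells are
left empty. The server's table has three parts.
\begin{enumerate}
\item Each cell $z$ of the layout occupies three words. They hold $(1,w,\mathit{id})\oplus F(z)$ if
the cell stores the identifier $\mathit{id}$ of $w$, and $(0,0,0)\oplus F(z)$ if it is empty.
\item For each nonempty list, let $(a_w,b_w):=F'(w)$, and form the pair $(a_w,b_w\oplus I_w)$, with
$I_w$ written as a word. Add uniformly random pairs to make $N$ in all. Sort the pairs, and store
them in a static dictionary indexed by their first components.
\item The endpoints of the runs of every set $R(I)$ are stored in the clear, with an array of
pointers indexed by $I$. This takes $O(n)$ words.
\end{enumerate}
Two first components coincide only with negligible probability. By restarting, the dictionary can be
built within a fixed polynomial time except with negligible probability. We ignore these two events.

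To search for $w$, the client sends $F'(w)=(a_w,b_w)$. The server looks up $a_w$, and returns
nothing if it is absent. Otherwise it recovers $I_w$, reads the description of $R(I_w)$, and returns
those cells with their addresses. The client decrypts them and keeps the identifiers marked $(1,w)$.
Correctness follows from reliability. The description of $R(I_w)$ is contiguous and has
$O(|R(I_w)|)$ words, so the three costs are as claimed.

For security, replace $F$ and $F'$ by random functions. This changes any adversary's acceptance
probability negligibly. The first part of the table is now uniformly random, and the second is built
from $N$ independent uniform pairs. The three parts are independent of each other and of the homes.
A simulator can therefore generate the table from $N$ alone.

Consider a new query with a nonempty list. Given the view so far, its pair $(a,v)$ is uniform among
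the pairs not yet opened. Independently, its home $I$ is uniform among the intervals of the right
length not yet revealed. The simulator knows the length, so it samples both and sends
$(a,v\oplus I)$. For a new query with an empty list, it sends two uniform words. For a repeated
query, it repeats the earlier message. This reproduces the distribution of the view, even for
adaptive queries.
\end{proof}

\begin{proof}[Proof of Lemma \ref{excessLem}]
Let $x\ge1$ be an integer. If $X\ge x$, then by Theorem \ref{hall} there is a set of $u$ bins, with
$1\le u\le2k$, that contains both choices of $u+x$ balls. Hence
\begin{align*}
 \prob{X\ge x}&\le\sum_{u=1}^{2k}\binom{32k}{u}\binom{2k}{u+x}\pran{\frac{u}{32k}}^{2(u+x)}
   \le\sum_{u=1}^{2k}\pran{\frac{32ek}{u}}^u\pran{\frac{eu}{512k}}^{u+x}\\
  &\le\sum_{u\ge1}\pran{\frac{e^2}{16}}^u\pran{\frac{e}{256}}^x\le64^{-x}\,.
\end{align*}
It follows that $\Exp{2^X}\le1+\sum_{x\ge1}2^x64^{-x}<2$.
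\end{proof}

\begin{proof}[Proof of Lemma \ref{concLem}]
Take $L_0:=256^{55}$, and let $x$ be the largest power of four with $x^{55}\le L$. Then $x\ge256$
and $L<(4x)^{55}\le x^{69}$. Put $D:=x^{54}$.

\emph{Placement within a block.} We need a graph $G^{\circ}$ with $2D$ inputs of degree at most three
and $D/x$ outputs, in which every set of at most $2D/x^3$ inputs is matchable. If each input picks
three outputs at random, Hall's condition fails for some such set with probability at most
\[ \sum_{a=1}^{2D/x^3}\binom{2D}{a}\binom{D/x}{a}\pran{\frac{ax}{D}}^{3a}
   \le\sum_{a=1}^{2D/x^3}\pran{\frac{2e^2x^2a}{D}}^a\le\sum_{a\ge1}\pran{\frac{4e^2}{x}}^a<1\,. \]
So $G^{\circ}$ exists, and exhaustive search finds it in time $2^{O(D\log D)}=2^{O(L)}$.

\emph{Choice between two blocks.} Let $M'\ge D$ be a power of four. We build a \emph{stage} with
$M'$ inputs of degree at most six and $M'/x$ outputs, in which every set of at most $M'/(2x^{57})$
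inputs is matchable.

The number $v:=M'/D$ is a perfect square. Raise the graph of Theorem \ref{margulis} on $v$ vertices
to the power $18\log x$. The result is $D$-regular. Its eigenvalues other than the largest are at
most $D/x^3$ in absolute value, because $(5\sqrt2/8)^6<1/2$. The inputs of the stage are its $vD$
directed edges. Each vertex owns a block of $D/x$ outputs, which is joined to its $D$ outgoing and
$D$ incoming edges by a copy of $G^{\circ}$.

Let $U$ be a set of at most $v/x^3$ vertices. Split its indicator vector into a constant part and an
orthogonal part. The eigenvalue bound then shows that the number of directed edges inside $U$ is at
most
\[ \frac{D|U|^2}{v}+\frac{D|U|}{x^3}\le\frac{2D}{x^3}\,|U|\,. \]
Now let $S$ be a set of at most $v/(2x^3)=M'/(2x^{57})$ inputs. The last bound applies to the set of
endpoints of every subset of $S$. By Hall's theorem, with $2D/x^3$ copies of each vertex, every
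member of $S$ can choose one of its endpoints so that no vertex is chosen more than $2D/x^3$ times.
The copies of $G^{\circ}$ then match $S$ to distinct outputs.

\emph{Composition.} Let $M'$ be the least power of four with $M'\ge M$, so that
$x^{220}\le M'<4M$. Chain $140$ stages, with $M'/x^i\ge D$ inputs for $0\le i<140$, identifying the
outputs of each stage with the inputs of the next. Keep $M$ of the initial inputs, and join each of
them to the final outputs that it can reach. The degree is at most $\Delta:=6^{140}$. The number of
outputs is
\[ \frac{M'}{x^{140}}\le\frac{4M}{x^2L^2}\le\frac{M}{L^2}\,. \]
A set of at most $M/L^4\le M'/(2x^{196})$ inputs is small enough for every stage, and composing the
$140$ matchings matches it to distinct final outputs.
\end{proof}

\end{document}
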